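\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\hH}{H\!H}
\newcommand{\hC}{{\bf C}^\ast}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\bB}{\mathbb B}
\newcommand{\Om}{\overline\Omega}
\newcommand{\oC}{\overline C}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\pa}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\square$}

\title{Gerstenhaber duality without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a conilpotent differential graded coalgebra $C$ over a principal ideal domain $\bk$, F\'elix, Menichi and Thomas constructed a homomorphism of Gerstenhaber algebras $\hH^\ast(\Om C;\Om C)\to \hH^\ast(C^\vee;C^\vee)$. They proved that it is bijective under a connectivity hypothesis and a finite type hypothesis. We show that the latter can be dropped, for all ranks below the first measurable cardinal, exactly when $\bk$ is neither a field nor a complete discrete valuation ring. Thus the duality holds over $\Z$ for simply connected spaces of infinite type. Over a field, finite type is necessary for simply connected coalgebras with bounded homology, but not for all simply connected coalgebras. We also determine the closed oriented manifolds for which the duality holds.
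\end{abstract}

\vspace{3mm}\noindent{\bf AMS Classification}: 16E40, 16T15, 20K25, 55P35.

\vspace{2mm}\noindent{\bf Key words}: Hochschild cohomology, Gerstenhaber algebra, cobar construction, slender ring, loop space.

\section{Introduction}

Let $\bk$ be a principal ideal domain and $C=\bk\oplus\oC$ a $\bk$-free differential graded coalgebra. We always assume that $C$ is locally conilpotent: each element of $\oC$ is killed by an iterate of the reduced coproduct. Write $\Om C$ for the normalized cobar construction and $C^\vee$ for the dual algebra. The Hochschild complex of a differential graded algebra $S$ is $\hC(S;S)=\Hom(T(sS),S)$. As in \cite{FMT}, $\Hom$ and $\otimes$ are taken over $\bk$ and are not derived.

F\'elix, Menichi and Thomas \cite[Theorem 1]{FMT} define a chain map
$$\cD:\hC(\Om C;\Om C)\longrightarrow\hC(C^\vee;C^\vee)$$
such that $H(\cD)$ is a homomorphism of Gerstenhaber algebras. They prove that $H(\cD)$ is bijective if $C$ is of finite type (finitely generated in each degree) and $C=C^{\geq0}$ or $\oC=\oC_{\geq2}$. Over a field they need only $H(C)$ to be of finite type, provided $H^0(C)=\bk$ in the first case.

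This theorem has been extended in several ways over a field. Keller \cite{K1} obtains an equivalence of $B_\infty$-algebras from a double centralizer property. Herscovich \cite{H} treats the whole Tamarkin--Tsygan calculus of Adams connected algebras. Briggs and G\'elinas \cite{BG} weaken the connectivity hypothesis, and so cover finite dimensional algebras with nilpotent augmentation ideal. Goodbody \cite{G} and Booth, Goodbody and Opper \cite{BGO} use reflexive categories, and reach spaces whose fundamental group is a finite $p$-group. In these works the double centralizer property, or derived completeness \cite{DGI}, is either assumed or deduced from a finiteness condition. Finiteness disappears in \cite{K2} and \cite{GHLR}, but there the algebra $C^\vee$ is replaced by the coalgebra $C$, or is given its pseudocompact topology. For ungraded coalgebras over a field, Positselski \cite{P} shows that forgetting this topology preserves all Ext groups between comodules only when $\Ext_C(\bk,\bk)$ is of finite type.

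We keep the discrete algebra $C^\vee$, and find that the need for finiteness depends on the ground ring. We consider two ranges, which contain those of \cite{FMT}:

\vspace{1mm}
(i) $C=C^{\geq0}$;

(ii) $\oC=\oC_{\geq1}$, and the augmentation ideal $I$ of $H_0(\Om C)$ is nilpotent.

\vspace{1mm}\noindent
We adopt the convention, usual in abelian group theory, that no set under consideration carries a countably complete non-principal ultrafilter. This holds for all sets smaller than the first inaccessible cardinal, and for all sets if there is no measurable cardinal. It cannot be avoided (4.3).

\pa{Theorem 1.} {\it Let $C$ satisfy (i) or (ii).

a) If $\bk$ is neither a field nor a complete discrete valuation ring, then
$$H(\cD):\hH^\ast(\Om C;\Om C)\longrightarrow\hH^\ast(C^\vee;C^\vee)$$
is an isomorphism of Gerstenhaber algebras.

b) Let $\bk$ be a field or a complete discrete valuation ring. If $H(C)$ is of finite type, then $H(\cD)$ is an isomorphism. The converse holds when $H(C)$ is concentrated in finitely many degrees and, in case (i), $\oC^{\,0}=0$.

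c) Under the hypothesis of a), or if $H(C)$ is of finite type, the Hochschild complexes of $\Om C$ and of $(C^\vee)^{op}$ are joined by quasi-isomorphisms of $B_\infty$-algebras.}

\vspace{3mm}
Over a field, the direct implication in b) and part c) are essentially contained in the works quoted above. The new points are a), which has no finiteness hypothesis, and the converse in b). The reason for a) is the classical theorem of Specker \cite{S} that a linear form on $\Z^\N$ involves only finitely many coordinates.

Denote by ${\cal C}_\ast$ and ${\cal C}^\ast$ the normalized singular chains and cochains, and by $\Omega X$ the Moore loop space.

\pa{Corollary 1.} {\it For every simply connected space $X$ there is an isomorphism of Gerstenhaber algebras
$$\hH^\ast({\cal C}_\ast(\Omega X;\Z);{\cal C}_\ast(\Omega X;\Z))\cong\hH^\ast({\cal C}^\ast(X;\Z);{\cal C}^\ast(X;\Z)).$$}

Since a polynomial ring falls under a), we also obtain a duality without finiteness over any field.

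\pa{Corollary 2.} {\it Let $C$ be a coalgebra over a field $F$ satisfying (i) or (ii). Let $S=\Hom_F(C,F[t])$, and form $\hC(S;S)$ over $F[t]$. Then $\hH^\ast(\Om C;\Om C)$ and $H\left(\hC(S;S)\otimes_{F[t]}F\right)$ are isomorphic Gerstenhaber algebras, where $t$ acts on $F$ by zero.}

\vspace{3mm}
We turn to the connectivity hypothesis. For a path connected pointed space $X$, let $C(X)$ be the normalized chain coalgebra on the singular simplices whose vertices lie at the base point. Let $\bk$ be $\Z$ or a field of characteristic $p\geq0$. Call $X$ {\it admissible} if

\vspace{1mm}
-- for $\bk=\Z$: $X$ is simply connected;

-- for a field: $H_\ast(X;\bk)$ is of finite type and $\pi_1X$ is a finite $p$-group (the trivial group if $p=0$).

\vspace{1mm}\noindent
Write $\Sigma_r=H_\ast(S^r;\bk)$, so that $C\vee\Sigma_r$ is $C$ with one primitive cycle of degree $r$ adjoined.

\pa{Theorem 2.} {\it a) Suppose that $X$ has the homotopy type of a finite complex of dimension $d$ with $H_d(X;\bk)\neq0$, for instance of a closed oriented smooth manifold. Then $H(\cD)$ is an isomorphism for $C(X)$ if and only if $X$ is admissible.

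b) For arbitrary $X$, $H(\cD)$ is an isomorphism for $C(X)\vee\Sigma_2$ if and only if $X$ is admissible.}

\vspace{3mm}
One would like to conclude that admissibility is always necessary, and that finite type is always necessary over a field. Both statements are false.

\pa{Theorem 3.} {\it a) Over any field there is a coalgebra $C$ with zero differential, $\oC=\oC_{\geq2}$ and $\dim C_2=\infty$, for which $H(\cD)$ is an isomorphism.

b) There is a non-trivial group $G$ such that $H(\cD)$ is an isomorphism for $C(BG)$ over every $\bk$.}

\vspace{3mm}
In both examples the double centralizer property fails, so it is not necessary for the duality. We have not been able to decide whether Theorem 2 a) holds for every finite complex.

\vspace{3mm}
The sections that follow are:

\noindent 2) Outline of the proof of Theorem 1.

\noindent 3) Proof of Propositions A and B.

\noindent 4) Slender rings and proof of Proposition C.

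\noindent 5) Proof of Propositions D and E.

\noindent 6) The $B_\infty$-structure and the corollaries.

\noindent 7) Proof of Theorem 2.

\noindent 8) Proof of Theorem 3.

\section{Outline of the proof of Theorem 1}

\pa{2.1. Notation.} Signs and bar constructions are those of \cite{FMT}, and $M^i=M_{-i}$. Put
$$V=s^{-1}\oC,\qquad A=\Om C=TV,\qquad J=T^{\geq1}V,\qquad \widehat A=\varprojlim A/J^m=\prod_mV^{\otimes m}.$$
Modules are differential graded. An $A$-module or bimodule is {\it trivial} if $J$ acts by zero. A chain map is an {\it equivalence} if it has a $\bk$-linear homotopy inverse. A quasi-isomorphism between complexes of free $\bk$-modules is an equivalence, and then so is its dual. We often use the following fact, which is proved by successive approximation.

\vspace{1mm}\noindent
(F) {\it If a complex has a complete separated decreasing filtration whose layers have no homology in degree $j$, then it has no homology in degree $j$.}

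\pa{2.2.} Let $\tau:C\to A$ be the universal twisting cochain. For an $A$-bimodule $M$, let $\cH(C,M)$ be $\Hom(C,M)$ with differential
$$f\mapsto d\circ f-(-1)^{|f|}f\circ d-\tau\cup f+(-1)^{|f|}f\cup\tau .$$
It equals $\Hom_{A^e}(A\otimes C\otimes A,M)$, where $A\otimes C\otimes A$ is the semifree bimodule resolution of $A$ given in \cite[4.3, 5.2]{FMT}. Hence $\cH(C,-)$ is exact, preserves quasi-isomorphisms and commutes with inverse limits. If $M$ is trivial, $\cH(C,M)$ is the complex $\Hom(C,M)$.

\pa{2.3.} Put $R=C^\vee$, let $B=\overline\bB R$ be its normalized bar construction, and consider the differential graded algebra
$$E=B^\vee=\prod_m E_{(m)},\qquad E_{(m)}=\left((V^\vee)^{\otimes m}\right)^\vee .$$
The transpose of the universal twisting cochain $B\to C^\vee$ is a twisting cochain $C\to E$. It defines a homomorphism of differential graded algebras $\eta:A\to E$, the normalized form of the map $\widehat\Theta$ of \cite[6.4]{FMT}. Up to sign, its components are the evaluation maps $\eta_m:V^{\otimes m}\to E_{(m)}$. It extends to a map $\widehat\eta:\widehat A\to E$ preserving the filtrations by word length.

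Evaluation on tensors of coordinate forms shows that $\eta$ is injective and that the $A$-bimodule $Q=E/A$ is torsion free. Over a field, the double centralizer property says that $Q$ is acyclic.

\pa{2.4. Intermediate results.}

\pa{Proposition A.} {\it For every $C$, the map $H(\cD)$ is identified with the map induced in homology by $\cH(C,\eta):\cH(C,A)\to\cH(C,E)$. So it is an isomorphism if and only if $\cH(C,Q)$ is acyclic.}

\pa{Proposition B.} {\it If $C$ satisfies (i) or (ii), then each tower $\{H_n(J^m)\}_m$ is pro-zero, and $A\to\widehat A$ is a quasi-isomorphism.}

\pa{Proposition C.} {\it Let $C=C^{\geq0}$ or $\oC=\oC_{\geq1}$. If $\bk$ is neither a field nor a complete discrete valuation ring, $\widehat\eta$ is an isomorphism. For any $\bk$, it is a quasi-isomorphism if $H(C)$ is of finite type.}

\vspace{3mm}
In the next two statements $\bk$ is a field or a complete discrete valuation ring, and $C$ satisfies either (ii) or

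\vspace{1mm}
(i$'$) $\oC=\oC^{\,\geq1}$.

\pa{Proposition D.} {\it If $Q$ is acyclic, then $H(C)$ is of finite type.}

\pa{Proposition E.} {\it If $H(C)$ is concentrated in finitely many degrees and $\cH(C,Q)$ is acyclic, then $Q$ is acyclic.}

\pa{2.5.} By Propositions B and C, $\eta$ is a quasi-isomorphism under the hypothesis of Theorem 1 a), and also when $H(C)$ is of finite type. Proposition A then shows that $H(\cD)$ is bijective, and $H(\cD)$ preserves product and bracket by \cite{FMT}. The converse in b) follows from Propositions A, E and D. Part c) is proved in 6.3.

\section{Proof of Propositions A and B}

\pa{3.1. Proof of Proposition A.} By \cite[2.6, 6.1, 6.3]{FMT}, $\cD$ is the composite
$$\hC(A;A)\stackrel{\cD_2}{\longrightarrow}\cH(C,A)\stackrel{\overline\cD_1}{\longrightarrow}\Hom(B,R)\hookrightarrow\hC(R;R),$$
where $\Hom(B,R)$ is the normalized Hochschild complex. The map $\cD_2$ is a quasi-isomorphism for every $C$ \cite[Proposition C]{FMT}. So is the inclusion, by the normalization theorem: its homotopy is built from degeneracies and needs no flatness.

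The differential of $\Hom(B,R)$ is the convolution differential twisted by the universal twisting cochain of $B$. Transposition $\Hom(B,C^\vee)\cong\Hom(C,B^\vee)$ is an isomorphism of convolution algebras, and carries this cochain to $\eta\tau$. It therefore identifies $\Hom(B,R)$ with $\cH(C,E)$. Under this identification $\overline\cD_1$ is $f\mapsto\eta\circ f$ \cite[6.4]{FMT}. \fin

\pa{3.2.} Suppose $\oC=\oC_{\geq1}$, so that $A=A_{\geq0}$. For a module or bimodule $M=M_{\geq0}$ put
$$M^{[n]}=M/(M_{>n}+dM_{n+1}).$$
Then $M=\varprojlim M^{[n]}$. The kernel of $M^{[n]}\to M^{[n-1]}$ contains $H_n(M)$, placed in degree $n$, as a quasi-isomorphic submodule.

\pa{3.3. Proof of Proposition B.} In case (i), $J^m$ lies in upper degrees $\geq m$ and there is nothing to prove. In case (ii) we follow the idea of Dwyer's convergence theorem \cite{D}.

The right $A$-module $J^m=V^{\otimes m}\otimes A$ is semifree, as one sees by filtering by the degree of the generators. So $J^m\otimes_A-$ is exact and preserves quasi-isomorphisms. Call a left module $M$ {\it good} if all the towers $\{H_i(J^m\otimes_AM)\}_m$ are pro-zero. Good modules are closed under extensions and quasi-isomorphisms. A trivial module is good, because the transition maps vanish.

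The finite filtration $I^jH_n(A)$ of $H_n(A)$ has trivial layers. So $H_n(A)$ is good, and by 3.2 each $A^{[n]}$ is good. Since $H_i(J^m)=H_i(J^m\otimes_AA^{[n]})$ for $i<n$, the first assertion follows. The second comes from the exact sequence
$$0\to\prod_mJ^m\xrightarrow{\,1-{\rm shift}\,}\prod_mJ^m\to\widehat A/A\to0,$$
since $1-{\rm shift}$ is bijective on the product of a pro-zero tower. \fin

\section{Slender rings and proof of Proposition C}

The following lemma belongs to the theory of slender modules of Specker and \L o\'s; see \cite{S,L,JJT} and \cite[Chapter III]{EM}. We prove the form that we need.

\pa{Lemma 4.1.} {\it Suppose that $\bk$ is neither a field nor a complete discrete valuation ring. For free $\bk$-modules $U$ and $L$, the natural map $U\otimes L\to\Hom(U^\vee,L)$ is bijective.}

\pa{Proof.} Write $U^\vee=\bk^Y$, with unit vectors $e_i$. Given a linear map $f:\bk^Y\to L$, we must show that almost all $f(e_i)$ vanish, and that $f=0$ if they all do.

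\vspace{2mm}\noindent{\it Step 1. If $Y=\N$, almost all $f(e_n)$ vanish.} Note that if $b\in\bk$ divides $a_j$ for all $j>n$, then
$$f(a)\equiv\sum_{j\leq n}a_jf(e_j)\pmod{bL}.\eqno(1)$$
Fix a prime $\pi$ of $\bk$ and a basis of $L$.

Suppose that the $f(e_n)$ involve infinitely many basis vectors. After passing to a subsequence, there are distinct coordinate forms $\lambda_n$ on $L$ with $\lambda_nf(e_n)\neq0$ and $\lambda_nf(e_j)=0$ for $j<n$. Choose $r_0<r_1<\cdots$ with $\pi^{r_n}\lambda_nf(e_n)\notin\pi^{r_{n+1}}\bk$, and put $a=(\pi^{r_n})_n$. By (1), $\lambda_nf(a)\neq0$ for every $n$, which is impossible.

So if the claim fails, we may take a coordinate and a subsequence, and assume that $L=\bk$ and that all $c_n=f(e_n)$ are non-zero. Put $b=\pi$ if $\bk$ is local, and $b=\pi\pi'$ with $\pi'$ a second prime otherwise. The $b$-adic completion $\widehat\bk$ contains $\bk$ and is a product of one or two complete discrete valuation rings. Choose $r_0<r_1<\cdots$ with $b^{r_n}\widehat\bk\subset b^nc_n\widehat\bk$. Let $y\in b^{r_0}\widehat\bk$. Since $\bk$ is dense, we can choose $a_n\in b^n\bk$ inductively so that
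$$y-\sum_{j\leq n}a_jc_j\in b^{r_{n+1}}\widehat\bk .$$
By (1), $y=f(a)\in\bk$. Hence $\widehat\bk=\bk+b^{r_0}\widehat\bk=\bk$. This is absurd: $\bk$ is a domain, and is not a complete discrete valuation ring.

\vspace{2mm}\noindent{\it Step 2. If $Y=\N$ and all $f(e_n)$ vanish, then $f=0$.} Fix $x\in\bk^\N$ and put $g(a)=f\big(((a_0+\cdots+a_n)x_n)_n\big)$. Then $g(e_m)=f(x)$ for every $m$, so $f(x)=0$ by Step 1.

\vspace{2mm}\noindent{\it Step 3. The general case.} By Step 1 almost all $f(e_i)$ vanish. Suppose that they all do, and call $Y'\subset Y$ {\it null} if $f$ vanishes on $\bk^{Y'}$. For $x_n\in\bk^Y$ with disjoint supports, apply Steps 1 and 2 to $a\mapsto f(\sum a_nx_n)$. We find that a countable union of null sets is null, and that there is no infinite family of disjoint non-null sets.

If $f\neq0$, there is therefore a non-null set $Y'$ which does not contain two disjoint non-null sets. The sets meeting $Y'$ in a non-null set form a countably complete non-principal ultrafilter on $Y$. This contradicts our convention. \fin

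\pa{4.2. Proof of Proposition C.} Let $\bk$ be as in Lemma 4.1, and let $U_1,\dots,U_m$ be free. By induction on $m$,
$$(U_1^\vee\otimes\cdots\otimes U_m^\vee)^\vee=\Hom(U_1^\vee,U_2\otimes\cdots\otimes U_m)=U_1\otimes\cdots\otimes U_m .$$
As $V$ is bounded on one side, each homogeneous component of $(V^\vee)^{\otimes m}$ is a finite sum of such tensor products. So every $\eta_m$ is bijective, and so is $\widehat\eta$.

Now let $\bk$ be arbitrary and $H(C)$ of finite type. The complex $V$ is equivalent to a direct sum $W$ of finite free resolutions of length at most one of its homology modules. This $W$ is of finite type and bounded on one side, so $\eta_m$ is bijective for $W$. The source and target of $\eta_m$ are functors of the complex $V$ which preserve equivalences. Hence $\eta_m$ is a quasi-isomorphism for $V$. Apply (F) to $E/\widehat A$. \fin

\pa{4.3. Remarks.} Let $\bk=\Z$ and $C=\Z\oplus U$, where $U$ is free and concentrated in degree 2.

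a) Suppose that a basis of $U$ carries a countably complete non-principal ultrafilter. The limit along it is an element of $U^{\vee\vee}$ outside $U$, so $Q_1\neq0$. The differential of $\cH(C,Q)$ vanishes in degrees $\leq0$, and $H_{-1}\cH(C,Q)=\Hom(U,Q_1)\neq0$. So our convention on cardinals is necessary.

b) It matters that $\hC(C^\vee;C^\vee)$ is not derived over $\bk$. If $C^\vee$ is first replaced by a $\Z$-free model, the resulting comparison map reduces modulo $p$, up to quasi-isomorphism, to the map $\cD$ over $\mathbb F_p$. By Theorem 1 b), this is not a quasi-isomorphism when $U$ has infinite rank.

\section{Proof of Propositions D and E}

In this section ``degree'' means lower degree in case (ii) and upper degree in case (i$'$). Thus $A$, $E$ and $Q$ lie in non-negative degrees, and in case (i$'$) $V$ lies in degrees $\geq2$. Both conditions are preserved by extension of scalars.

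\pa{5.1. Proof of Proposition D.} First let $\bk$ be a field. By Proposition B, the complex $Q'=E/\widehat A$ is acyclic. It is complete for a filtration with layers $Q_{(m)}={\rm coker}\,\eta_m$, $m\geq1$, and the homology of these layers is computed by replacing $V$ with $H(V)$.

Suppose that $H(V)$ is not of finite type, and let $n$ be the least degree in which it has infinite dimension. Then $Q_{(1)}=V^{\vee\vee}/V$ has non-zero homology in degree $n$. For $m\geq2$, the homology of $Q_{(m)}$ vanishes in degrees $<n$ in case (ii), and in degrees $<n+2$ in case (i$'$). By (F), the same holds for the kernel of $Q'\to Q_{(1)}$. So $H(Q')\to H(Q_{(1)})$ is onto in degree $n$, a contradiction.

Now let $\bk$ be a complete discrete valuation ring, with uniformizer $\pi$ and residue field $F$. Recall that $\Ext^1_\bk(L,\bk)=0$ for every torsion free $L$. Since $B$ is torsion free, $E/\pi E$ is the algebra $E$ attached to the $F$-coalgebra $C/\pi C$. As $Q$ is torsion free, $Q/\pi Q$ is acyclic. By the case of a field, $H(V/\pi V)$ is of finite type. By Proposition B, each $H_i(A/\pi A)$ embeds in $H_i(A/(\pi A+J^m))$ for large $m$. So $H(E/\pi E)=H(A/\pi A)$ is of finite type.

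In a given degree, choose cycles $z_1,\dots,z_r$ of $E$ whose classes span $H(E)/\pi H(E)\subset H(E/\pi E)$. Every cycle has the form $\sum a_iz_i+dy+\pi z'$, with $z'$ a cycle. We iterate this and sum, using that $E$ is $\pi$-adically complete in each degree. This shows that the $z_i$ generate the homology. Thus $H(A)=H(E)$ is of finite type.

Finally $C\to\overline\bB A$ is a quasi-isomorphism \cite[6.1]{FMT}, and $sJ$ lies in degrees $\geq1$. So the word length filtration of $\overline\bB A$ is finite in each degree, and $H(C)$ is of finite type. \fin

\pa{Lemma 5.2.} {\it Let $\oC=\oC_{\geq1}$. Suppose that $H_j\cH(C,N)=0$ for all $j<-d$ and all $H_0(A)$-bimodules $N$ placed in degree $0$. If $M=M_{\geq0}$ is an $A$-bimodule with $H_i(M)=0$ for $i<q$, then
$$H_{q-d}\cH(C,M)\cong H_{-d}\cH(C,H_q(M)).$$}

\noindent{\bf Proof.} By 3.2, the map $H_j\cH(C,M^{[n]})\to H_j\cH(C,M^{[n-1]})$ is bijective for $j<n-d$. The Milnor exact sequence then gives $H_{q-d}\cH(C,M)=H_{q-d}\cH(C,M^{[q]})$. Moreover $M^{[q]}$ is quasi-isomorphic to $H_q(M)$ placed in degree $q$. \fin

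\pa{5.3. Proof of Proposition E.} First let $\bk$ be a field. We prove more generally that if a bimodule $M$ in non-negative degrees is not acyclic, then $\cH(C,M)$ is not acyclic. Let $d$ be the top degree of $H(C)$, and $q$ the lowest degree of $H(M)$.

In case (ii), every $H_0(A)$-bimodule has a finite filtration with trivial layers. So Lemma 5.2 applies, and the functor $H_{-d}\cH(C,-)$ is right exact on $H_0(A)$-bimodules. Choose a non-zero trivial quotient $N$ of $H_q(M)$. Then $H_{q-d}\cH(C,M)$ maps onto $\Hom(H_d(C),N)\neq0$.

In case (i$'$), let $L$ be a complement of the coboundaries in $M^q$. Replace $M$ by the quasi-isomorphic sub-bimodule $L\oplus M^{>q}$. The sub-bimodules $M^{\geq j}$ have trivial layers, so by (F) the cohomology of $\cH(C,M^{\geq q+2})$ lies in degrees $\geq q+2-d$. The bimodule $M/M^{\geq q+2}$ is trivial, since $J=J^{\geq2}$ in upper degrees. Therefore
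$$H^{q-d}\cH(C,M)=H^{q-d}\Hom(C,M/M^{\geq q+2})=\Hom(H^d(C),H^q(M))\neq0 .$$

Now let $\bk$ be a complete discrete valuation ring with fraction field $K$, and let $\cH(C,Q)$ be acyclic. Since $Q$ is torsion free, $\cH(C,Q/\pi Q)$ is acyclic. By the above, applied to $C/\pi C$, so is $Q/\pi Q$. Hence $Q\to Q\otimes K$ is a quasi-isomorphism, and $\cH(C,Q\otimes K)$ is acyclic. Applying the above to $C\otimes K$, we conclude that $Q\otimes K$, and hence $Q$, is acyclic. \fin

\section{The $B_\infty$-structure and the corollaries}

\pa{6.1.} We use a construction of Keller \cite{K1}. Let $S,S'$ be differential graded algebras and $P$ an $S$-$S'$-bimodule. Form the category with two objects whose endomorphism algebras are $S$ and $S'$, with morphisms $P$ in one direction and $0$ in the other. Its Hochschild complex is
$$\hC(S;S)\oplus\hC(S';S')\oplus s^{-1}\Hom(T(sS)\otimes P\otimes T(sS'),P).$$
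The projections on the first two summands are surjective homomorphisms of $B_\infty$-algebras. Their kernels are, respectively, the desuspended cones of $\hC(S';\rho)$ and $\hC(S;\lambda)$, where
$$\rho:S'\to\Hom_S(\bB(S;S;P),P),\qquad\lambda:S\to\Hom_{S'}(\bB(P;S';S'),P)$$
are given by the actions. These statements are formal and hold over any $\bk$.

Our algebras need not be $\bk$-free, so we use the following observation in place of flatness. Bar constructions, the functors $\hC(S;-)$, and $\Hom_S(\bB(S;S;-),-)$ in either variable, send module maps which are equivalences to equivalences. Indeed, a $\bk$-linear contraction of the cone contracts the internal differential. The rest of the differential shifts word length by one, so the perturbation lemma applies.

\pa{Lemma 6.2.} {\it If a homomorphism $S\to S'$ of differential graded algebras is an equivalence, then $\hH^\ast(S;S)\cong\hH^\ast(S';S')$ as Gerstenhaber algebras.}

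\pa{Proof.} Take $P=S'$. Then $\lambda$ is the composite of the equivalences $S\to S'\to\Hom_{S'}(\bB(S';S';S'),S')$. The map $\rho$, followed by restriction along the equivalence $S\to P$, is the standard equivalence $S'\to\Hom_S(\bB(S;S;S),S')$. So both projections in 6.1 are quasi-isomorphisms. \fin

\pa{6.3. Proof of Theorem 1 c).} By 2.5, $\eta$ is a quasi-isomorphism. Take $S=A$ and $S'=R^{op}$, and let $P=A\otimes_\tau C$ be the acyclic cobar construction. It is a semifree left $A$-module and a right $C$-comodule, hence also a left $R$-module. The augmentation $\varepsilon:P\to\bk$ is $A$-linear, the unit $\iota:\bk\to P$ is $R$-linear, and both are equivalences.

The composite $\varepsilon_\ast\rho$ is the map $R=\Hom_A(P,\bk)\to\Hom_A(\bB(A;A;P),\bk)$. This is an equivalence because $P$ is semifree. So $\rho$ is an equivalence.

The complex $P'=\overline\bB(\bk;R;R)^\vee$ carries commuting left actions of $E$ and $R$. The formula $a\otimes c\mapsto\eta(a)\otimes c$ defines a chain map $\theta:P\to P'$ which is linear over $A$ and over $R$. It is an equivalence because $\theta\iota$ is. Consider
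$$\Hom_R(\bB(R;R;P),P)\longrightarrow\Hom_R(\bB(R;R;\bk),P')\longleftarrow\Hom_R(\bk,P')=E .$$
The first arrow is induced by $\iota$ and $\theta$. The second is the dual of $\overline\bB(\bk;R;-)$ applied to the equivalence $\bB(R;R;\bk)\to\bk$. Both are thus equivalences. They send $\lambda(a)$ and $\eta(a)$ to the same element, so $\lambda$ is a quasi-isomorphism. Since $A$ is $\bk$-free, $\hC(A;\lambda)$ is one too. Hence both projections in 6.1 are quasi-isomorphisms. \fin

\pa{6.4. Proof of Corollary 1.} For path connected $X$ there is a quasi-isomorphism of algebras $\Om C(X)\to{\cal C}_\ast(\Omega X)$, by Adams \cite{A} and, without simple connectivity, Rivera and Zeinalian \cite{RZ}. It is an equivalence, and so is the restriction ${\cal C}^\ast(X)\to C(X)^\vee$. If $X$ is simply connected then $I=0$. Apply Theorem 1 a) and Lemma 6.2. \fin

\pa{6.5. Proof of Corollary 2.} Apply Theorem 1 a) to $C\otimes_FF[t]$, whose dual is $S$. Then $\cD$ is a quasi-isomorphism of torsion free complexes, so it remains one modulo $t$. Its source reduces to $\hC(\Om C;\Om C)$. By \cite[Propositions A, B, C]{FMT}, $\cD$ preserves products, and $\cD_2$ has a section $\Gamma$ such that $\Gamma$ and $\cD\Gamma$ preserve brackets. These identities hold on cochains, so they survive reduction modulo $t$. \fin

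\section{Proof of Theorem 2}

\pa{7.1.} Put $C=C(X)$ and $G=\pi_1X$. Then $H_0(A)=\bk G$, a loop $\sigma$ corresponding to $1+s^{-1}\sigma$. For a $\bk G$-bimodule $N$ we have the usual identification
$$H_{-j}\cH(C,N)=H^j(X;N),\eqno(2)$$
where $G$ acts on $N$ by conjugation. It is obtained by multiplying the value of a cochain on a $j$-simplex, on the right, by the inverse of the edge from vertex $0$ to vertex $j$. We write $N_G$ for the coinvariants of the conjugation action.

Over a field, $I$ is nilpotent if and only if $G$ is a finite $p$-group. One direction is standard. For the other, the last non-zero power of $I$ is invariant under translation, so $G$ is finite, and each element of $G$ is unipotent. Hence, if $X$ is admissible, Theorem 1 applies both to $C$ and to $C\vee\Sigma_2$. It remains to prove the converses.

\pa{7.2. Proof of a) over a field.} Suppose that $H(\cD)$ is bijective, and put $M=\widehat A/A$. By Propositions A and C, $\cH(C,M)$ is acyclic. By (2), Lemma 5.2 applies with $d$ the dimension of the complex. The functor $H^d(X;-)$ is right exact, so $H^d(X;N)$ maps onto $\Hom(H_d(X),N_G)$. Therefore
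$$H_i(M)=0\mbox{ for }i<q\quad\Longrightarrow\quad H_q(M)_G=0 .\eqno(3)$$
The spaces $H_i(A/J^m)$ have finite dimension, so $H_0(\widehat A)$ is $\Lambda=\varprojlim\bk G/I^m$. We have an exact sequence of bimodules
$$H_1(M)\to\bk G\to\Lambda\to H_0(M)\to0 .$$

By (3) with $q=0$, the map $\bk G\to\Lambda_G$ is onto. Put $T_m=(\bk G/I^m)_G$. These spaces form a surjective tower of finite dimensional spaces, and $\Lambda_G$ maps onto its limit. As $\bk G$ has countable dimension, the $T_m$ have bounded dimension.

We deduce that the sequence $I^m$ is eventually constant. Let $p=0$. If $I\neq I^2$, then $G$ maps onto $\Z$, and $\dim T_m\geq m$. So $I=I^2$. Let $p>0$. The image $G_m$ of $G$ in $\bk G/I^m$ is a finite $p$-group which spans this algebra. Moreover $\bk G_m$ is a quotient of some $\bk G/I^r$, so $G_m$ has at most $\dim T_r$ conjugacy classes. By Landau's theorem, the order of a finite group is bounded in terms of its number of classes. So the orders of the $G_m$, and with them the dimensions of the $\bk G/I^m$, are bounded.

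Thus $\Lambda=\bk G/I^m$ for some $m$, and $H_0(M)=0$. By (3) with $q=1$, the quotient $I^m$ of $H_1(M)$ satisfies $(I^m)_G=0$. The coefficient of $1\in G$ is a linear form invariant under conjugation, so it vanishes on the ideal $I^m$. This forces $I^m=0$, and $X$ is admissible. \fin

\pa{7.3. Proof of a) over $\Z$.} Again $\cH(C,\widehat A/A)$ is acyclic. The bimodule $\widehat A/A$ is torsion free, and its formation commutes with reduction modulo a prime $\ell$. Also $H_d(X;\mathbb F_\ell)\neq0$, because $H_d(X;\Z)$ is free. By 7.2, $G$ is an $\ell$-group for every $\ell$, hence trivial. \fin

\pa{7.4. Proof of b).} Use primes for the objects attached to $C'=C\vee\Sigma_2$. Then $A'$ is obtained from $A$ by freely adjoining a cycle $x$ of degree 1. Restriction to $C$ gives an exact sequence
$$0\to s^{-2}Q'\to\cH(C',Q')\to\cH(C,Q')\to0,$$
whose connecting map sends $f$ to $\pm[x,f(1)]$. If $H(\cD)$ is bijective for $C'$, this connecting map is onto. So $H(Q')=[x,H(Q')]$. As $Q'=Q'_{\geq0}$ and $|x|=1$, we get $H(Q')=0$.

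The quasi-isomorphism $\eta'$ splits according to the number of letters $x$. Its components with no letter $x$ and with one letter $x$ are, up to a shift,
$$\eta:A\to B^\vee\qquad\mbox{and}\qquad A\otimes A\to(B\otimes B)^\vee .$$

Let $\bk=\Z$ and $g\in G$, represented by $\sigma$. The element $1-\eta(s^{-1}\sigma)$ is invertible in the complete algebra $E$. So $2-g$ is a unit of $\Z G$, and hence of $\Z\langle g\rangle$. But $\Z\langle g\rangle/(2-g)$ is $\Z[1/2]$ if $g$ has infinite order, and $\Z/(2^n-1)$ if $g$ has order $n$. So $g=1$.

Let $\bk$ be a field, and put $L=H^0(B)\subset B^0$. The two quasi-isomorphisms show that $H_0(A)=L^\vee$ and that $L^\vee\otimes L^\vee\to(L\otimes L)^\vee$ is bijective. So $L$ has finite dimension, and consists of sums of words of length $<m$ for some $m$. Then $I^m=0$. Now $C$ satisfies (ii), and Proposition D shows that $H(C)$ is of finite type. \fin

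\section{Proof of Theorem 3}

\pa{8.1. The coalgebra of part a).} Let $\bk$ be a field. Define finite dimensional coalgebras with zero differential by
$$C(0)=\bk,\qquad D(n)=C(n-1)\vee\Sigma_2,\qquad C(n)=D(n)\otimes\Sigma_{2n+1},$$
and let $C$ be the union of the $C(n)$. Stage $n$ adds one primitive element $u_n$ of degree 2, together with elements of degree $\geq2n+1$. So $C_2$ has infinite dimension, and $Q$ is not acyclic by Proposition D. We show that $\cH(C,Q)$ is nevertheless acyclic.

Put $A(n)=\Om C(n)$. The standard quasi-isomorphism from the cobar construction of a tensor product to the tensor product of the cobar constructions reads
$$A(n)\stackrel{\simeq}{\longrightarrow}A''=\Om D(n)\otimes\bk[z],\qquad|z|=2n .$$
Also $\Om D(n)$ is the free product of $A(n-1)$ with a tensor algebra on one cycle. By induction, for $m\geq n$, $H(A(m))$ is a free $H(A(n))$-module on each side.

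\pa{Lemma 8.2.} {\it If $M$ is an $A(n)$-bimodule whose homology is a free $H(A(n))$-bimodule, then the restriction $\cH(C(n),M)\to\cH(D(n),M)$ is zero in homology.}

\pa{Proof.} Choosing cycles which represent a basis, we may replace $M$ by $A(n)\otimes W\otimes A(n)$, and then by $A''\otimes W\otimes A''$. Write the latter as $M'\otimes\bk[z_1,z_2]$, where $z_1$ and $z_2$ are the left and right actions of $z$. Since $D(n)$ has finite dimension,
$$\cH(D(n),M)=\cH(D(n),M')\otimes\bk[z_1,z_2].$$
The kernel of the restriction is a shifted copy of this complex, and the connecting map is multiplication by $\pm(z_1-z_2)$. This map is injective, so the restriction is zero in homology. \fin

\pa{8.3. End of the proof of a).} Let $U$ be the span of the $u_j$ with $j>m$. Let $Q\langle m\rangle$ be the bimodule $Q$ attached to the subcoalgebra $C(m)\oplus U$. This subcoalgebra agrees with $C$ in degrees $\leq2m+2$. So $Q\langle m\rangle\to Q$ is bijective in degrees $\leq2m+1$.

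In the dual of $C(m)\oplus U$, the subspace $U^\vee$ annihilates the augmentation ideal. Sort the words of the bar construction by their number $r$ of letters from $U^\vee$. Since $A(m)$ is of finite type, we obtain an isomorphism of differential graded $A(m)$-bimodules
$$Q\langle m\rangle\cong\bigoplus_{r\geq1}A(m)\otimes\left(A(m)^{\otimes(r-1)}\otimes W_r\right)\otimes A(m),$$
where $W_r$ is the cokernel of $(s^{-1}U)^{\otimes r}\to((sU^\vee)^{\otimes r})^\vee$. So for $n\leq m$, $H(Q\langle m\rangle)$ is a free $H(A(n))$-bimodule, and Lemma 8.2 applies.

Fix $n$ and $i$. As $C(n)$ has finite dimension, $H_i\cH(C(n),Q)$ and $H_i\cH(C(n-1),Q)$ do not change when $Q$ is replaced by $Q\langle m\rangle$ with $m$ large. Hence every map in the tower $\{H_i\cH(C(n),Q)\}_n$ is zero. Now $\cH(C,Q)$ is the limit of the surjective tower $\{\cH(C(n),Q)\}_n$. It is acyclic by the Milnor exact sequence, and Proposition A applies. \fin

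\pa{8.4. The group of part b).} Every abelian group is the centre of an acyclic group \cite{BDH}. Let $\Gamma$ be acyclic, with centre the multiplicative group $Z$ of positive rationals. As $\Gamma$ is perfect and infinite, $\Gamma/Z$ is infinite by Schur's theorem. Put
$$N=\Q[\Gamma]\otimes_{\Q[Z]}\Q,\qquad G=N\rtimes\Gamma,$$
where $Z$ acts on $\Q$ by multiplication. Then $Z$ acts on $N$ by scalars, and $N$ is a direct sum of lines permuted simply transitively by $\Gamma/Z$.

For $q\geq1$, the central element $2\in Z$ acts on the rational vector space $H_q(N;\Z)=\Lambda^qN$ by $2^q\neq1$. So $H_\ast(\Gamma;H_q(N;\Z))=0$, and $G$ is acyclic.

Let $C=C(BG)$. Then $V$ is contractible, and $E\to\bk$ is a quasi-isomorphism by (F). On the other hand $A\to\bk G$ is a quasi-isomorphism (6.4), so $\eta$ is not one. By Proposition A and (2), $H(\cD)$ is the map $H^\ast(G;\bk G)\to H^\ast(G;\bk)$ induced by the augmentation. Under conjugation,
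$$\bk G=\bk\oplus M_1\oplus M_2,\qquad M_1=\bk[G\setminus N],\quad M_2=\bk[N\setminus\{0\}].$$
It suffices to show that $H^\ast(G;M_1)$ and $H^\ast(G;M_2)$ vanish.

\pa{8.5. End of the proof of b).} Let $N_n\cong\Z^n$ be generated by non-zero vectors taken from $n$ distinct lines of $N$. The stabilizer in $N_n$ of an element $(v,h)\in G\setminus N$ consists of the vectors fixed by $h$. If $h\in Z$, it is zero. Otherwise $h$ preserves none of the lines, and each orbit of lines supports at most one independent fixed vector. So the stabilizer has rank at most $n/2$. Poincar\'e duality and Shapiro's lemma give
$$H^i(N_n;M_1)=H_{n-i}(N_n;M_1)=0\qquad\mbox{for }i<n/2 .$$
The Hochschild--Serre spectral sequences of $N_n\lhd N$ and $N\lhd G$ now give $H^\ast(G;M_1)=0$.

The group $N$ acts trivially on $M_2$, so there is a spectral sequence
$$\Ext^i_{\Z[Z]}(H_q(N;\Z),M_2)\Longrightarrow H^{i+q}(N\rtimes Z;M_2).$$
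The ring $\Z[Z]$ is a Laurent polynomial ring on variables $t_\ell$ indexed by the primes, and $M_2$ is a free $\bk[Z]$-module. The elements $t_\ell-\ell^q$ annihilate $H_q(N;\Z)$. Each of them is a non-zero-divisor on $M_2$ modulo the preceding ones, being monic in a new variable. By Rees's lemma, all the above Ext groups vanish. Since $N\rtimes Z$ is normal in $G$, we get $H^\ast(G;M_2)=0$. \fin

\end{document}
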